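\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathsf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

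\title[Invariant sets of rough differential equations]{Invariant sets of rough differential equations via a canonical decomposition of the driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariance problem for rough differential equations is solved for an arbitrary closed subset of a finite-dimensional manifold and an arbitrary fixed driver. The driver is a finite-dimensional geometric or branched rough path of any regularity $p\geq 1$, and no non-degeneracy is assumed. Every such rough path is shown to split into a purely rough part, which lives on a canonical subalgebra of a free Lie algebra, and a drift of bounded variation, which is unique modulo this subalgebra. A closed set is invariant if and only if the vector fields indexed by the subalgebra are tangent to it and those indexed by the increments of the drift point into it. As a consequence, one finite-dimensional convex cone determines, and is determined by, the invariant sets of all equations driven by the path. A viability theorem for equations with a set-valued drift, a comparison theorem, and a deterministic analogue of the support theorem are also obtained.
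\end{abstract}

\keywords{Rough differential equation, Branched rough path, Invariant set, Viability, Free Lie algebra}
\subjclass[2020]{60L20, 60L70, 34A60, 17B01}

\maketitle
\tableofcontents

\section{Introduction}

This article describes the closed sets that are invariant for a rough differential equation (RDE) driven by one given rough path. The description holds for every finite-dimensional driver, geometric or branched and of any regularity. It rests on a decomposition of the driver into a purely rough part and a drift.

\subsection{State of the art}

\subsubsection{Invariance for ordinary and stochastic differential equations}

By the theorem of Nagumo \cite{Nag42} (see also \cite{Bon69, Red72}), a closed set $K$ is invariant for the equation $\dot y=v(y)$ exactly when the vector field $v$ points into $K$. For a Stratonovich equation
\[
\dd Y=f_0(Y)\dd t+\sum_{i=1}^n f_i(Y)\circ\dd B^i
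\]
with smooth coefficients, the criterion is that
\begin{equation}\label{eq:classical}
f_1,\ldots,f_n \text{ are tangent to } K \text{ and } f_0 \text{ points into } K;
\end{equation}
see \cite{AubDaP90, BucQuiRaiTei10, DaPFra04}. In other words, the equation has the same invariant sets as the control system that appears in the support theorem \cite{StrVar72}. The two conditions in \eqref{eq:classical} reflect the splitting of the driver $(t,B)$ into a part that oscillates in all directions and a monotone part.

\subsubsection{RDEs on manifolds}

Rough path theory \cite{Lyo98} and its branched version \cite{Gub10} allow the Brownian motion to be replaced by an arbitrary rough path. Solutions can be characterized by local expansions \cite{Dav08}, and this makes sense on manifolds. Kern and Lyons \cite{KerLyo23} solve non-geometric RDEs on manifolds whose coefficients are given by a morphism from a Hopf algebra to differential operators. B\v{e}lohl\'avek and \v{C}oupek \cite{BelCou26} describe the coefficients, for $p<3$, as admissible sections of a natural bundle. Boedihardjo and Chevyrev \cite{BoeChe19} show that a branched rough path of any regularity is a geometric one over a larger alphabet with weighted letters.

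\subsubsection{Invariance for RDEs}

The known characterizations of invariance are of two kinds.

In the first kind, the driver is assumed to oscillate in all directions. Equations driven by a fractional Brownian motion with $H>1/2$ are treated in \cite{NieRas10}. Coutin and Marie \cite{CouMar17} obtain a criterion of the form \eqref{eq:classical} for convex sets and geometric rough paths. Their proof of necessity requires a law of the iterated logarithm, and for non-convex sets their sufficient condition also constrains the vector fields outside $K$. Tappe \cite{Tap24} characterizes invariant submanifolds, in Banach spaces, for level-$2$ drivers that are truly rough in the sense of \cite{FriShe13} and whose bracket is linear in time.

In the second kind, invariance is required for all drivers at once. This is done for submanifolds and level-$2$ branched rough paths in \cite[Theorem 5.1]{BelCou26}, which is the starting point of the present work. Necessity is proved there by testing the equation with linear and pure-area paths.

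Neither kind of result tells whether a set is invariant for the equation driven by a given rough path, and \eqref{eq:classical} is not the answer in general. For instance, a component $x^3$ of the driver may have infinite variation while $f_3$ is transversal to an invariant submanifold, the correct condition being the tangency of $f_3+[f_1,f_2]$; see Example~\ref{ex:mixed}.

\subsection{Approach and description of results}

Let $X$ be a rough path of regularity $p$ and let $N:=\lfloor p\rfloor$. Both geometric and branched rough paths take values in the enveloping algebra of a free Lie algebra $\g$. The coefficients of an RDE
\begin{equation}\label{eq:rde}
\dd Y=f(Y)\dd X
\end{equation}
assign a vector field $f_\ell$ to every element $\ell$ of the space $\g_{\leq N}$ of Lie polynomials of degree at most $N$.

We first prove that there is a smallest Lie subalgebra $\rr(X)\subseteq\g$ modulo which $X$ has bounded variation. The path $X$ is, up to a negligible error, the sum of a purely rough path over $\rr(X)$ and a $\g_{\leq N}$-valued drift $a$ of bounded variation, whose increments are unique modulo $\rr(X)$; see Theorem~\ref{thm:decomposition}. Both objects are computed from $X$ alone. The subalgebra need not be graded, so it can mix different levels of the rough path.

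The main result, Theorem~\ref{thm:invariance}, states that a closed subset $K$ of a manifold is invariant for \eqref{eq:rde}, from every initial time, if and only if
\begin{equation}\label{eq:criterion}
f_\ell \text{ is tangent to } K \text{ for all } \ell\in\rr(X)\cap\g_{\leq N}
\quad\text{and}\quad
f_{a(t)-a(s)} \text{ points into } K \text{ for all } s\leq t.
\end{equation}
Nothing else is assumed about $X$ or $K$. The vector fields only need the regularity $C^\gamma$, $\gamma>p$, of the usual well-posedness theory.

In Theorem~\ref{thm:viability}, the criterion is extended to viability for RDEs with a set-valued drift, a direction suggested in \cite{CouMar17}. In Theorem~\ref{thm:cone}, the data in \eqref{eq:criterion} are collected into a closed convex cone $C(X)\subseteq\g_{\leq N}$, and two drivers are shown to have the same invariant sets for all equations exactly when their cones coincide. Thus every RDE has the same invariant sets as an ordinary control system whose set of controls is $C(X)$. In the setting of \cite{BelCou26}, the criterion is made explicit for drivers with a non-degenerate first level and an arbitrary bracket; see Example~\ref{ex:explicit}.

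The main difficulty is necessity. One cannot choose test paths, and the drift is hidden under much larger terms that need not have any scaling limit. We factor the increments of $X$ along the Lie algebra of all directions tangent to $K$, and we undo the tangent factor by flows that preserve $K$. Invariance forces the remaining factor to be almost monotone. A sewing argument then shows that this factor has bounded variation.

Several ingredients are borrowed. The idea of dividing out the largest linear subspace of a cone of admissible directions comes from Lie semigroup theory \cite{HilHofLaw89, Nee92} and from the Lie saturate of control theory \cite{JurKup81}. The factorization is a filtered version of the product expansion of Chen series \cite{Reu93, Sus86}. The sewing argument uses Young's removal of points \cite{You36}, and viable solutions are constructed by proximal aiming \cite{ClaLedSteWol98}.

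\subsection{Organization of the article}

Section~\ref{sec:setting} fixes the class of equations and recalls their well-posedness. The decomposition of the driver is constructed in Section~\ref{sec:decomposition}. Section~\ref{sec:invariance} contains the invariance and viability theorems. The cone $C(X)$, further consequences, and examples are the subject of Section~\ref{sec:consequences}.

\subsection{Notation and conventions}

We fix $p\in[1,\infty)$ and set
\[
N:=\lfloor p\rfloor,\qquad \theta:=\frac{N+1}{p},\qquad\text{so that}\qquad 1<\theta\leq 1+\frac1p\leq 2.
\]
We also fix an interval $[S,T]$ and write $\Delta:=\{(s,t):S\leq s\leq t\leq T\}$. A \emph{control} is a continuous superadditive function $\omega:\Delta\to[0,\infty)$ that vanishes on the diagonal. For a path $a$ in a vector space, $a(s,t):=a(t)-a(s)$. The arguments $(s,t)$ are often omitted. Estimates written with $\lesssim$ or $O(\cdot)$ are uniform on $\Delta$, and $o(\cdot)$ refers to the limit $t-s\to0$, uniformly in $s$.

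Every vector-valued function on $\Delta$ takes values in a finite-dimensional subspace, on which any norm may be used. For such a function $\mu$ and a partition $\Pc=\{t_i\}$, we write $\sum_\Pc\mu:=\sum_i\mu(t_i,t_{i+1})$. We say that $\mu$ has \emph{bounded variation} if the sums $\sum_\Pc|\mu|$ are bounded over all partitions of $[S,T]$. Manifolds are smooth, finite-dimensional, and without boundary.

\section{Rough paths and integral curves}
\label{sec:setting}

This section sets up one framework for geometric and branched drivers. It contains no new results.

\subsection{Rough paths over a weighted alphabet}

A \emph{weighted alphabet} is a finite, possibly empty, set of letters $e_1,\ldots,e_d$ with weights $w_i\in\{1,\ldots,N\}$. Let $\A=\bigoplus_{k\geq0}\A_k$ be the free unital associative real algebra on these letters, graded by the total weight of words. Let $\g\subseteq\A$ be the free Lie algebra that the letters generate, so that $\A$ is the enveloping algebra $U(\g)$. The coproduct $\delta:\A\to\A\otimes\A$ is the algebra morphism with $\delta\ell=\ell\otimes1+1\otimes\ell$ for $\ell\in\g$.

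We write $\A_{\leq k}:=\A_0\oplus\cdots\oplus\A_k$ and, for a subspace $E\subseteq\A$ that need not be graded, $E_{\leq k}:=E\cap\A_{\leq k}$. The \emph{degree} of $u\neq0$ is the least $k$ with $u\in\A_{\leq k}$, and the \emph{top component} of $u$ is its component in that $\A_k$. Products are not truncated unless this is stated.

\begin{definition}\label{def:rough-path}
A \emph{rough path} with control $\omega$ is a function $X=\sum_{k=0}^NX^k$ with $X^k:\Delta\to\A_k$ and $X^0=1$ such that
\begin{equation}\label{eq:rough-path}
X^k(s,t)=\sum_{i+j=k}X^i(s,u)X^j(u,t),\qquad
\delta X^k=\sum_{i+j=k}X^i\otimes X^j,\qquad
|X^k|\lesssim\omega^{k/p}
\end{equation}
for all $k\leq N$ and $s\leq u\leq t$.
\end{definition}

In particular,
\begin{equation}\label{eq:chen}
X(s,t)=X(s,u)X(u,t)+O(\omega(s,t)^\theta)\qquad\text{and}\qquad \delta X=X\otimes X+O(\omega^\theta).
\end{equation}
From now on, $X$ is a rough path with control $\omega$.

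\subsection{Integral curves}

Fix $\gamma\in(p,N+1)$. Let $M$ be a manifold and let $f=(f_1,\ldots,f_d)$ be vector fields on $M$ that are locally of H\"older class $C^\gamma$. For a word $u=e_{i_1}\cdots e_{i_k}\in\A_{\leq N}$ and $\varphi\in C^\infty(M)$, set $f_u\varphi:=f_{i_1}\cdots f_{i_k}\varphi$, where the empty word acts as the identity, and extend this linearly in $u$. The function $f_u\varphi$ is of class $C^1$ for every $u\in\A_{\leq N}$. If $\ell\in\g_{\leq k}$ with $k\leq N$, then $f_\ell$ is a vector field of class $C^{N+1-k}$.

\begin{definition}
A continuous curve $Y:I\to M$ on a compact interval $I\subseteq[S,T]$ is an \emph{integral curve of $f$ driven by $X$} if, for every $\varphi\in C^\infty(M)$,
\[
|\varphi(Y(t))-(f_{X(s,t)}\varphi)(Y(s))|\lesssim\omega(s,t)^\theta,\qquad s\leq t \text{ in } I.
\]
\end{definition}

\begin{example}
If all weights equal one, these are the weakly geometric rough paths and the solutions of \cite{Dav08, FriVic10}. Branched rough paths of any regularity are covered as well. Indeed, the Grossman--Larson Hopf algebra is freely generated by homogeneous primitive elements \cite{Cha10, Foi02}. If the generators of degree at most $N$ are taken as letters, then the branched $p$-rough paths are exactly the rough paths of Definition~\ref{def:rough-path}, and branched RDEs become equations of the above form; see \cite[Section 4]{BoeChe19}. For the branched RDEs on manifolds of \cite{KerLyo23}, the $f_i$ are the images of these generators.
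\end{example}

\begin{example}\label{ex:level-two}
Let $p\in[2,3)$ and consider a branched rough path and an admissible rough velocity field in the sense of \cite{BelCou26}. Denote by $x^i$ and $f_i$ their components indexed by the vertex $i$, and by $\mathbb X^{ij}$ and $h_{ij}$ those indexed by the tree with leaf $i$ and root $j$. The $f_i$ and $h_{ij}$ are vector fields. By admissibility, $h_{ij}-h_{ji}=[f_i,f_j]$, and the change-of-variables formula of \cite[Section 2.2]{BelCou26} approximates $\varphi(Y(t))$ by the value at $Y(s)$ of
\[
\varphi+x^if_i\varphi+\tfrac12x^ix^j(f_if_j-h_{ij})\varphi+\mathbb X^{ij}h_{ij}\varphi,
\]
with summation over $i$ and $j$. Take letters $e_i$ of weight one and $e_{ij}=e_{ji}$ of weight two, and attach to them the fields $f_i$ and $\frac12(h_{ij}+h_{ji})$. In terms of the bracket $[x]^{ij}:=x^ix^j-\mathbb X^{ij}-\mathbb X^{ji}$, the above expression equals $f_X\varphi$ for the rough path
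\begin{equation}\label{eq:level-two}
X:=1+x^ie_i+\left(\mathbb X^{ij}+\tfrac12[x]^{ij}\right)e_ie_j-\tfrac12[x]^{ij}e_{ij}.
\end{equation}
The equations of \cite{BelCou26} are therefore of the form considered here.
\end{example}

\begin{proposition}\label{prop:flow}
Let $M=\R^m$ and let $f$ be compactly supported. There are $C^1$-diffeomorphisms $\Phi_{s,t}$ of $\R^m$, $(s,t)\in\Delta$, with the following properties. They satisfy $\Phi_{u,t}\circ\Phi_{s,u}=\Phi_{s,t}$ and equal the identity outside the support of $f$. The matrix $D\Phi_{s,t}(y)$ and its inverse are bounded and uniformly continuous in $(s,t,y)$. For every smooth $\varphi$,
\begin{equation}\label{eq:euler}
\sup_{y\in\R^m}|\varphi(\Phi_{s,t}(y))-(f_{X(s,t)}\varphi)(y)|\lesssim\omega(s,t)^\theta.
\end{equation}
A curve $Y$ is an integral curve if and only if $Y(t)=\Phi_{s,t}(Y(s))$ for all $s\leq t$ in its domain.
\end{proposition}

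\begin{proof}
If all weights equal one, the flow and its regularity are provided by \cite[Chapter 10 and Section 11.2]{FriVic10}, and \eqref{eq:euler} for the coordinate functions is the Euler estimate \cite[Corollary 10.15]{FriVic10}. For a general $\varphi$, apply this estimate to the equation enlarged by $\dd z=\sum_i(f_i\varphi)(Y)\dd X^i$. The enlarged equation is solved by $(Y,\varphi(Y))$, because this is so for smooth drivers.

General weights reduce to this case. Let $x_0,\ldots,x_d$ be letters of weight one and let $\kappa$ be the algebra morphism defined by
\begin{equation}\label{eq:kappa}
\kappa(e_i):=(\operatorname{ad}x_0)^{w_i-1}x_i.
\end{equation}
It preserves the grading and the coproduct, so $\kappa X$ is a weakly geometric rough path. It is also injective: for a word $u$, the lexicographically first word in $\kappa(u)$ arises by substituting $x_0^{w_i-1}x_i$ for $e_i$, and it determines $u$. Choose $\chi_i\in C_c^\infty(\R)$ with $\chi_i^{(w_i-1)}(0)=1$. On $\R\times\R^m$, with coordinates $(r,y)$, attach the field $\partial_r$ to $x_0$ and the field $\chi_i(r)f_i(y)$ to $x_i$. Then $\kappa(e_i)$ corresponds to the field $\chi_i^{(w_i-1)}(r)f_i(y)$. The Euler estimate gives $|r(s,t)|\lesssim\omega(s,t)^\theta$ along solutions, so $r$ is constant. We let $\Phi$ be the restriction of the flow to $\{0\}\times\R^m$.

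Finally, if $Y$ is an integral curve and $\Pc=\{t_i\}$ is a partition of $[s,t]$, then
\[
|Y(t)-\Phi_{s,t}(Y(s))|\leq\sum_i\left|\Phi_{t_{i+1},t}(Y(t_{i+1}))-\Phi_{t_{i+1},t}(\Phi_{t_i,t_{i+1}}(Y(t_i)))\right|\lesssim\sum_\Pc\omega^\theta,
\]
and the right-hand side tends to zero with the mesh.
\end{proof}

\begin{remark}\label{rem:localization}
To \emph{localize at $y_0\in M$} means to identify a neighborhood of $y_0$ with $\R^m$, with $y_0=0$, and to multiply the $f_i$ by a smooth compactly supported function that equals one on the ball $B(0,3)$. This changes neither the fields $f_\ell$ on that ball nor the integral curves that stay in $B(0,2)$. In particular, integral curves on $M$ exist for short times and are determined by their initial points.
\end{remark}

\section{Canonical decomposition of a rough path}
\label{sec:decomposition}

This section concerns the driver only. For a Lie subalgebra $\h\subseteq\g$, let $U(\h)\subseteq\A$ be the unital subalgebra and $\A\h$ the left ideal generated by $\h$.

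\begin{definition}\label{def:drift}
The rough path $X$ has \emph{bounded variation modulo $\h$} if its image in the vector space $\A/U(\h)$ has bounded variation. It is \emph{purely rough} if this holds only for $\h=\g$. A \emph{drift of $X$ modulo $\h$} is a continuous path $a:[S,T]\to\g_{\leq N}$ of bounded variation such that, for every $(s,t)\in\Delta$,
\[
\sum_\Pc(X-1)\longrightarrow a(s,t)\qquad\text{in }\A/\A\h
\]
as the mesh of the partition $\Pc$ of $[s,t]$ tends to zero.
\end{definition}

Since $\g\cap\A\h=\h$ (see Section~\ref{sec:coordinates}), the increments of a drift are unique modulo $\h_{\leq N}$. A drift modulo $\h$ is also a drift modulo every larger subalgebra. We prove the following

\begin{theorem}\label{thm:decomposition}
Let $X$ be a rough path.
\begin{enumerate}[label=(\arabic*)]
\item There is a smallest Lie subalgebra $\rr=\rr(X)$ of $\g$ modulo which $X$ has bounded variation. It is generated by $\rr_{\leq N}$, and $X$ has a drift modulo $\rr$.
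\item There is a decomposition
\begin{equation}\label{eq:decomposition}
X(s,t)=\iota Z(s,t)+a(s,t)+O(\varpi(s,t)^\theta),\qquad(s,t)\in\Delta,
\end{equation}
in which $Z$ is a purely rough path over a weighted alphabet with algebras $\g'\subseteq\A'$, the map $\iota:\A'\to\A$ is an injective algebra morphism that sends each letter of weight $k$ into $\g_{\leq k}$, the path $a:[S,T]\to\g_{\leq N}$ is continuous and of bounded variation, and $\varpi$ is a control.
\item In every such decomposition, $\iota(\g')=\rr$ and $a$ is a drift of $X$ modulo $\rr$.
\end{enumerate}
\end{theorem}

We call $\rr(X)$ the \emph{rough algebra} of $X$, and a drift modulo $\rr(X)$ simply a \emph{drift} of $X$. If $e_j'$ are the letters of the new alphabet, then by \eqref{eq:decomposition} the local expansions that define the solutions to \eqref{eq:rde} are those of the equation
\[
\dd Y=\sum_jf_{\iota(e_j')}(Y)\dd Z^j+f_{\dd a}(Y).
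\]

\subsection{Coordinates adapted to a subalgebra}
\label{sec:coordinates}

Let $\h\subseteq\g$ be any Lie subalgebra. We build a basis of $\g$ inductively. Given the basis of $\g_{\leq k-1}$, extend it by elements of $\h_{\leq k}$ to a basis of $\g_{\leq k-1}+\h_{\leq k}$, and then to a basis of $\g_{\leq k}$. The basis vectors that lie in $\h$ and have degree at most $k$ then span $\h_{\leq k}$. Order the basis so that the vectors outside $\h$ precede those in $\h$.

The top components of the basis vectors form a homogeneous basis of $\g$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, applied to this homogeneous basis, the ordered monomials in the original basis whose factors have total degree at most $k$ form a basis of $\A_{\leq k}$. The ordered monomials with all factors in $\h$ span $U(\h)$, and those with at least one factor in $\h$ span $\A\h$. In particular, $\g\cap\A\h=\h$.

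Let $b_1,\ldots,b_D$ be the basis vectors of degree at most $N$, in their order, and let $n_j$ be the degree of $b_j$. Suppose that $b_1,\ldots,b_{D_0}$ are the ones outside $\h$, and let $\n$ be their span, so that $\g_{\leq N}=\n\oplus\h_{\leq N}$. For a multi-index $\alpha$, set $b^\alpha:=b_1^{\alpha_1}\cdots b_D^{\alpha_D}$ and $\|\alpha\|:=\sum_j\alpha_jn_j$. Let $\xi_j(s,t)$ be the coefficient of $b_j$ in the expansion of $X(s,t)$ in ordered monomials, and define
\begin{equation}\label{eq:mu}
\mu:=\sum_{j\leq D_0}\xi_jb_j,\qquad
G:=\sum_{\substack{\|\alpha\|\leq N\\ \alpha_1=\cdots=\alpha_{D_0}=0}}\frac{\xi^\alpha}{\alpha!}\,b^\alpha,\qquad
\rho:=\omega^{1/p}|\mu|+\omega^\theta.
\end{equation}
We call $\mu:\Delta\to\n$ the \emph{transversal part} of $X$ relative to $\h$. Note that $G$ takes values in $U(\h)$ and $G-1$ in $\A\h$.

\begin{lemma}\label{lem:coordinates}
We have $|\xi_j|\lesssim\omega^{n_j/p}$ and
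\begin{equation}\label{eq:product}
X=\sum_{\|\alpha\|\leq N}\frac{\xi^\alpha}{\alpha!}\,b^\alpha+O(\omega^\theta)=G+\mu+O(\rho).
\end{equation}
Moreover, for $s\leq u\leq t$,
\begin{equation}\label{eq:almost-additive}
|\mu(s,t)-\mu(s,u)-\mu(u,t)|\lesssim\omega(s,t)^{1/p}|\mu(u,t)|+\omega(s,t)^\theta.
\end{equation}
\end{lemma}

\begin{proof}
Write $X=\sum_{\|\alpha\|\leq N}x_\alpha b^\alpha/\alpha!$, where $x_0=1$. The component $X^k\in\A_{\leq k}$ contributes to $x_\alpha$ only if $k\geq\|\alpha\|$. Hence $|x_\alpha|\lesssim\omega^{\|\alpha\|/p}$. As the $b_j$ are primitive, the coefficient of $(b^\alpha/\alpha!)\otimes(b^\beta/\beta!)$ in $\delta X$ is $x_{\alpha+\beta}$ whenever $\|\alpha+\beta\|\leq N$. By \eqref{eq:chen}, we get $x_{\alpha+\beta}=x_\alpha x_\beta+O(\omega^\theta)$, and by induction $x_\alpha=\xi^\alpha+O(\omega^\theta)$. This is the first equality in \eqref{eq:product}. A term of the sum that belongs neither to $G$ nor to $\mu$ contains a factor $\xi_j$ with $j\leq D_0$ and at least one more factor. It is therefore $O(\omega^{1/p}|\mu|)$, which gives the second equality.

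Let $P:\A\to\n$ be the projection along all ordered monomials other than $b_1,\ldots,b_{D_0}$. It vanishes on $1$ and on $\A\h$, and $\mu=PX$. By \eqref{eq:chen},
\[
\mu(s,t)-\mu(s,u)-\mu(u,t)=P\big((X(s,u)-1)(X(u,t)-1)\big)+O(\omega(s,t)^\theta).
\]
Since $G(u,t)-1$ lies in the left ideal $\A\h$, the factor $X(u,t)-1$ may be replaced by $X(u,t)-G(u,t)$, which is $O(|\mu(u,t)|+\omega(u,t)^\theta)$. The other factor is $O(\omega(s,t)^{1/p})$.
\end{proof}

\subsection{Almost monotone functions}

The error in \eqref{eq:almost-additive} is a priori only of order $\omega^{2/p}$, which is too large for the usual sewing lemma when $p\geq2$. The first part of the next lemma shows that a one-sided bound removes this obstacle.

\begin{lemma}\label{lem:sewing}
Let $\mu$ be a vector-valued function on $\Delta$ that satisfies $|\mu|\lesssim\omega^{1/p}$ and \eqref{eq:almost-additive}.
\begin{enumerate}[label=(\arabic*)]
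\item Suppose that there are a linear functional $\lambda$ and a constant $C$ such that
\[
|\mu(s,t)|\leq\lambda(\mu(s,t))+C\omega(s,t)
\]
whenever $t-s$ is small enough. Then $\mu$ has bounded variation.
\item If $\mu$ has bounded variation, then there is a continuous path $a$ of bounded variation such that $|\mu-a|\lesssim\varpi^\theta$ on $\Delta$, where $\varpi(s,t):=\omega(s,t)+\|a\|_{1\text{-}\mathrm{var};[s,t]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a partition $\Pc$ of $[s,t]$, let $v(\Pc)<\infty$ be the maximum of $\sum_\Qc|\mu|$ over all partitions $\Qc\subseteq\Pc$ of $[s,t]$. We claim that each such $\Qc$ satisfies
\begin{equation}\label{eq:young}
\Big|\mu(s,t)-\sum_\Qc\mu\Big|\lesssim\omega(s,t)^{1/p}v(\Pc)+\omega(s,t)^\theta.
\end{equation}
Let $t_1,\ldots,t_k$ be the interior points of $\Qc$, with $k\geq1$. We have $\sum_{i=1}^k\omega(t_{i-1},t_{i+1})\leq2\omega(s,t)$ and $\sum_{i=1}^k|\mu(t_i,t_{i+1})|\leq v(\Pc)$. Each of the inequalities
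\[
\omega(t_{i-1},t_{i+1})\leq\frac{4\omega(s,t)}{k},\qquad|\mu(t_i,t_{i+1})|\leq\frac{2v(\Pc)}{k}
\]
thus fails for fewer than $k/2$ indices, so some $i$ satisfies both. By \eqref{eq:almost-additive}, the removal of $t_i$ changes $\sum_\Qc\mu$ by at most a constant multiple of
\[
k^{-1-1/p}\,\omega(s,t)^{1/p}v(\Pc)+k^{-\theta}\omega(s,t)^\theta.
\]
These bounds are summable in $k$, and removing all interior points in turn proves \eqref{eq:young}.

(1) If $t-s$ is small, the assumption and \eqref{eq:young} give
\[
\sum_\Qc|\mu|\leq\lambda\Big(\sum_\Qc\mu\Big)+|C|\,\omega(s,t)\lesssim1+\omega(s,t)^{1/p}v(\Pc).
\]
Take the maximum over $\Qc$. There is $\varepsilon>0$ such that for $t-s\leq\varepsilon$ the last term can be absorbed, and then $v(\Pc)\lesssim1$. Now divide $[S,T]$ into $k_0$ intervals of length at most $\varepsilon$. In any partition of $[S,T]$, all but at most $k_0$ intervals lie in one of these. As $\mu$ is bounded, it has bounded variation.

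(2) Let $v(s,t)$ be the supremum of $\sum_\Pc|\mu|$ over the partitions of $[s,t]$. This function is finite and superadditive. If $\Pc'$ refines a partition $\Pc$ of $[s,t]$, then \eqref{eq:young}, applied on each interval of $\Pc$, gives
\[
\Big|\sum_{\Pc'}\mu-\sum_\Pc\mu\Big|\lesssim v(s,t)\max_\Pc\omega^{1/p}+\omega(s,t)\max_\Pc\omega^{\theta-1}.
\]
Hence $\sum_\Pc\mu$ converges as the mesh tends to zero. The limit is additive, so it is the increment $a(s,t)$ of a path $a$, and
\begin{equation}\label{eq:sewn}
|a|\leq v,\qquad|\mu-a|\lesssim\omega^{1/p}v+\omega^\theta\qquad\text{on }\Delta.
\end{equation}
Thus $a$ is continuous and of bounded variation, and $\varpi$ is a control. Summing the second bound over partitions yields $v\lesssim\varpi+\omega^{1/p}v$. It follows that $v\lesssim\varpi$ where $\omega$ is small, and then everywhere because $v$ is bounded. Insert this into \eqref{eq:sewn} and use $\theta\leq1+1/p$.
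\end{proof}

\begin{lemma}\label{lem:drift}
The rough path $X$ has bounded variation modulo $\h$ if and only if its transversal part $\mu$ has bounded variation. In that case, the path $a$ from Lemma~\ref{lem:sewing}(2) is a drift of $X$ modulo $\h$, we have $\rho\lesssim\varpi^\theta$, and
\begin{equation}\label{eq:G-plus-a}
X=G+a+O(\varpi^\theta)\qquad\text{on }\Delta.
\end{equation}
\end{lemma}

\begin{proof}
The projection $P$ vanishes on $U(\h)$, which gives one implication. The other follows from \eqref{eq:product}. If $\mu$ has bounded variation, then $\mu=a+O(\varpi^\theta)=O(\varpi)$. Hence $\rho\lesssim\varpi^\theta$, and \eqref{eq:product} gives \eqref{eq:G-plus-a}. Since $G-1$ takes values in $\A\h$, the path $a$ is a drift modulo $\h$.
\end{proof}

\subsection{Free generators}

The next lemma is a form of the Shirshov--Witt theorem, which says that every subalgebra of a free Lie algebra over a field is free; see \cite[Chapter 2]{Reu93}.

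\begin{lemma}\label{lem:free}
Let $E\subseteq\g_{\leq N}$ be a subspace such that $[E_{\leq i},E_{\leq j}]\subseteq E$ whenever $i+j\leq N$, and let $\h$ be the Lie algebra generated by $E$. There are a weighted alphabet, with algebras $\g'\subseteq\A'$, and an injective degree-preserving algebra morphism $\iota:\A'\to\A$ such that $\iota(\g'_{\leq N})=E$ and $\iota(\g')=\h$. In particular, $\h_{\leq N}=E$.
\end{lemma}

\begin{proof}
For $k\leq N$, let $\kk_k$ be the projection of $E_{\leq k}$ to $\A_k$, and for $k>N$ let $\kk_k:=\g\cap\A_k$. By the assumption, $\kk:=\bigoplus_k\kk_k$ is a graded Lie subalgebra of $\g$. It is free by the Shirshov--Witt theorem. Take a homogeneous basis of a graded complement of $[\kk,\kk]$ in $\kk$. It generates $\kk$, by induction on the degree. It does so freely, because elements of a free Lie algebra that are linearly independent modulo commutators satisfy no Lie relation, as one sees from the shortest terms of such a relation.

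Let $h_1,h_2,\ldots$ be the finitely many basis elements of degree at most $N$, and choose $r_j\in E$ with top component $h_j$. Take letters $e_j'$ of weight $\deg h_j$, and define algebra morphisms by $\iota(e_j'):=r_j$ and $\iota_0(e_j'):=h_j$. The morphism $\iota_0$ is graded. It is injective on $\g'$ and hence, by the PBW theorem, on $\A'$. Therefore the top component of $\iota(u)$ is the image under $\iota_0$ of the top component of $u$. So $\iota$ is injective and preserves degrees.

Let $k\leq N$. The assumption on $E$ gives $\iota(\g'_{\leq k})\subseteq E_{\leq k}$. Since $\iota_0(\g'\cap\A'_k)=\kk_k$, every element of $E_{\leq k}$ differs from an element of $\iota(\g'_{\leq k})$ by an element of $E_{\leq k-1}$. By induction, $\iota(\g'_{\leq k})=E_{\leq k}$. It follows that $\iota(\g')=\h$ and $\h_{\leq N}=\iota(\g'_{\leq N})=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
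(1) Let $\mathcal H$ be the family of subalgebras modulo which $X$ has bounded variation. It contains $\g$. For two subalgebras $\h$ and $\tilde\h$, the PBW theorem, applied to a basis of $\g$ that contains bases of $\h$, $\tilde\h$, and $\h\cap\tilde\h$, gives $U(\h\cap\tilde\h)=U(\h)\cap U(\tilde\h)$. The map
\[
\A/U(\h\cap\tilde\h)\longrightarrow\A/U(\h)\times\A/U(\tilde\h)
\]
is thus injective, and $\mathcal H$ is closed under finite intersections. Choose $\h\in\mathcal H$ with $\dim\h_{\leq N}$ minimal, and let $\rr$ be the Lie algebra generated by $\h_{\leq N}$. The function $G$ in \eqref{eq:G-plus-a} takes values in $U(\rr)$, so $\rr\in\mathcal H$. For any $\tilde\h\in\mathcal H$, minimality gives $(\h\cap\tilde\h)_{\leq N}=\h_{\leq N}$, whence $\rr\subseteq\tilde\h$. A drift modulo $\rr$ exists by Lemma~\ref{lem:drift}.

(2) Apply Section~\ref{sec:coordinates} and Lemma~\ref{lem:drift} with $\h=\rr$, and Lemma~\ref{lem:free} with $E=\rr_{\leq N}$. For $j>D_0$, write $b_j=\iota(b_j')$, where $b_j'\in\g'$ has degree $n_j$. Let $\widetilde Z$ be the truncation to $\A'_{\leq N}$ of
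\[
\exp(\xi_{D_0+1}b'_{D_0+1})\cdots\exp(\xi_Db'_D).
\]
It satisfies the second condition in \eqref{eq:rough-path}. It also satisfies the third, since $|\xi^\alpha|\lesssim\omega^{\|\alpha\|/p}$ and the monomial $(b')^\alpha$ lies in $\A'_{\leq\|\alpha\|}$. For the same reason, $\iota\widetilde Z=G+O(\omega^\theta)$, so that
\[
\iota\widetilde Z=X-a+O(\varpi^\theta).
\]
We have $|a|\leq\varpi$, $|X-1|\lesssim\varpi^{1/p}$, and $\theta\leq1+1/p\leq2$. Hence \eqref{eq:chen} implies
\[
\iota\big(\widetilde Z(s,u)\widetilde Z(u,t)-\widetilde Z(s,t)\big)=O(\varpi(s,t)^\theta).
\]
As $\iota$ is injective on the finite-dimensional space $\A'_{\leq2N}$, the same bound holds without $\iota$. That is, $\widetilde Z$ is almost multiplicative. By Lyons' theorem on such functionals \cite[Theorem 3.2.1]{LyoQia02}, applied after the embedding \eqref{eq:kappa}, the truncated products of $\widetilde Z$ along partitions converge to a function $Z$ that satisfies the first condition in \eqref{eq:rough-path} and $Z=\widetilde Z+O(\varpi^\theta)$. The second condition in \eqref{eq:rough-path} is preserved by truncated products and by limits. Thus $Z$ is a rough path with control $\varpi$, and \eqref{eq:decomposition} holds.

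To see that $Z$ is purely rough, we use an observation that is valid whenever \eqref{eq:decomposition} holds. For a subalgebra $\h'\subseteq\g'$, the morphism $\iota$ induces an injection $\A'/U(\h')\to\A/U(\iota\h')$, and $X-\iota Z$ has bounded variation. Consequently,
\begin{equation}\label{eq:transfer}
Z\text{ has bounded variation modulo }\h'\quad\Longleftrightarrow\quad\rr\subseteq\iota(\h').
\end{equation}
In the decomposition just constructed, $\iota(\g')=\rr$, so this happens only for $\h'=\g'$.

(3) Consider any decomposition as in (2). Taking $\h'=\g'$ in \eqref{eq:transfer} shows that $\rr=\iota(\h'')$ for some subalgebra $\h''\subseteq\g'$. By \eqref{eq:transfer} again, $Z$ has bounded variation modulo $\h''$, and hence $\h''=\g'$. Finally, $\iota Z-1$ takes values in $\A\rr$, so $a$ is a drift modulo $\rr$.
\end{proof}

\section{Invariance and viability of closed sets}
\label{sec:invariance}

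Throughout this section, $K$ is a closed subset of $M$, $\rr$ is the rough algebra of $X$, and $a$ is a drift of $X$.

\subsection{Invariance}

A covector $\nu$ at $y\in K$ is an \emph{exterior normal} of $K$ if $\nu=\mathrm d\varphi(y)$ for a $C^1$ function $\varphi$ whose restriction to $K$ has a local maximum at $y$. A vector field $v$ is \emph{inward} if $\nu(v(y))\leq0$ for every $y\in K$ and every exterior normal $\nu$ at $y$. It is \emph{tangent} if both $v$ and $-v$ are inward. We use Nagumo's theorem in the following form \cite{Bon69, Nag42, Red72}: a $C^1$ vector field is inward if and only if its forward trajectories that start in $K$ remain in $K$ for as long as they exist.

\begin{definition}
The set $K$ is \emph{invariant} for $(f,X)$ if, for every $(s,t)\in\Delta$, every integral curve $Y:[s,t]\to M$ of $f$ driven by $X$ with $Y(s)\in K$ takes values in $K$.
\end{definition}

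The main result of the article is the following

\begin{theorem}\label{thm:invariance}
Let $p\geq1$, let $X$ be a rough path with rough algebra $\rr$ and drift $a$, and let $f_1,\ldots,f_d$ be vector fields of class $C^\gamma$, $\gamma>p$, on a manifold $M$. For every closed set $K\subseteq M$, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item The set $K$ is invariant for $(f,X)$.
\item The field $f_\ell$ is tangent to $K$ for every $\ell\in\rr_{\leq N}$, and the field $f_{a(s,t)}$ is inward for every $(s,t)\in\Delta$.
\end{enumerate}
\end{theorem}

Statement (2) does not depend on the choice of the drift. For an exterior normal $\nu$ at $y$, define the linear functional $\lambda_\nu(\ell):=-\nu(f_\ell(y))$ on $\g_{\leq N}$. Set
\[
W_K:=\{\ell\in\g_{\leq N}:f_\ell\text{ is inward}\}=\bigcap_\nu\{\lambda_\nu\geq0\},\qquad E_K:=W_K\cap(-W_K)=\bigcap_\nu\ker\lambda_\nu,
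\]
and let $\h_K$ be the Lie algebra generated by $E_K$. The set $W_K$ is a closed convex cone.

\begin{lemma}\label{lem:edge}
We have $(\h_K)_{\leq N}=E_K$.
\end{lemma}

\begin{proof}
Let $\ell,\ell'\in E_K$ be non-zero and let their degrees sum to at most $N$. The fields $f_\ell$ and $f_{\ell'}$ are of class $C^2$, and their local flows preserve $K$ in both time directions. For $y\in K$, the commutator of these flows gives a curve in $K$ of the form $y+\tau^2f_{[\ell,\ell']}(y)+o(\tau^2)$ as $\tau\to0$, in a chart. Hence $f_{[\ell,\ell']}$ is inward. Exchanging $\ell$ and $\ell'$ shows that it is tangent. Lemma~\ref{lem:free} therefore applies to $E_K$.
\end{proof}

Next, we transfer the factorization \eqref{eq:product} to the flow. Let $M=\R^m$, let $f$ be compactly supported, and let $\h$ be any subalgebra of $\g$. In the notation of Section~\ref{sec:coordinates}, let $\Psi^j$ be the flow of the vector field $f_{b_j}$, and set
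\[
\Theta_{s,t}:=\Psi^D_{\xi_D(s,t)}\circ\cdots\circ\Psi^{D_0+1}_{\xi_{D_0+1}(s,t)}.
\]
This is a composition of flows of fields indexed by $\h_{\leq N}$. The maps $\Theta_{s,t}$ and $\Theta_{s,t}^{-1}$ are uniformly Lipschitz, and they tend to the identity in the $C^1$ norm as $t-s\to0$.

\begin{lemma}\label{lem:factorization}
Uniformly in $y\in\R^m$ and $(s,t)\in\Delta$,
\begin{equation}\label{eq:factorization}
\Theta_{s,t}^{-1}(\Phi_{s,t}(y))=y+f_{\mu(s,t)}(y)+O(\rho(s,t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be a coordinate function, let $u\in\A_{\leq k}$ with $k\leq N$, and let $i_0:=\lfloor(N-k)/n_j\rfloor$. The function $f_{b_j^{i_0}u}\varphi$ is of class $C^1$, the field $f_{b_j}$ has compact support, and $(i_0+1)n_j\geq N+1-k$. Taylor's formula along $\Psi^j$ gives, uniformly on $\R^m$,
\[
(f_u\varphi)\circ\Psi^j_{\xi_j}=\sum_{i=0}^{i_0}\frac{\xi_j^i}{i!}f_{b_j^iu}\varphi+O(\omega^{(N+1-k)/p}).
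\]
We apply this for $j=D,D-1,\ldots,1$ in turn. At each step, $u$ is a monomial $b^\alpha$ with $k=\|\alpha\|$, and its coefficient is $O(\omega^{k/p})$. Together with \eqref{eq:product} and \eqref{eq:euler}, this yields
\[
\varphi\circ\Psi^D_{\xi_D}\circ\cdots\circ\Psi^1_{\xi_1}=\sum_{\|\alpha\|\leq N}\frac{\xi^\alpha}{\alpha!}f_{b^\alpha}\varphi+O(\omega^\theta)=\varphi\circ\Phi_{s,t}+O(\omega^\theta).
\]
Hence $\Theta_{s,t}^{-1}(\Phi_{s,t}(y))$ differs by $O(\omega^\theta)$ from $\Psi^{D_0}_{\xi_{D_0}}\circ\cdots\circ\Psi^1_{\xi_1}(y)$. The latter point equals $y+f_\mu(y)+O(|\mu|^2)$, and $|\mu|^2\lesssim\omega^{1/p}|\mu|$.
\end{proof}

The following lemma carries the proof of necessity. The constants $c_\nu$ will be non-zero only in Section~\ref{sec:viability}.

\begin{lemma}\label{lem:key}
Let $\mu$ be the transversal part of $X$ relative to $\h_K$. Suppose that for every exterior normal $\nu$ there is $c_\nu\in\R$ such that
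\begin{equation}\label{eq:one-sided}
\lambda_\nu(\mu(s,t))\geq c_\nu(t-s)-o\big(|\mu(s,t)|+\omega(s,t)\big),
\end{equation}
where the error may depend on $\nu$. Then $\rr_{\leq N}\subseteq E_K$, and $\lambda_\nu(a(s,t))\geq c_\nu(t-s)$ for all $\nu$ and all $(s,t)\in\Delta$.
\end{lemma}

\begin{proof}
Enlarging the control, we may assume that $t-s\leq\omega(s,t)$. By Lemma~\ref{lem:edge}, the space $\n$ is a complement of $E_K$ in $\g_{\leq N}$, so the functionals $\lambda_\nu$ separate its points. Since $\n$ is finite-dimensional and positive multiples of exterior normals are exterior normals, there are $\nu_1,\ldots,\nu_k$ such that $|\ell|\leq\sum_i|\lambda_{\nu_i}(\ell)|$ for $\ell\in\n$. Put $\lambda:=\sum_i\lambda_{\nu_i}$. From $|x|=x+2\max\{-x,0\}$ and \eqref{eq:one-sided}, we get
\[
|\mu|\leq\lambda(\mu)+\tfrac12|\mu|+C\omega
\]
with a constant $C$ whenever $t-s$ is small enough. By Lemma~\ref{lem:sewing}(1), applied with $2\lambda$, the function $\mu$ has bounded variation. By Lemma~\ref{lem:drift}, $X$ has bounded variation modulo $\h_K$. Hence $\rr\subseteq\h_K$ and $\rr_{\leq N}\subseteq E_K$.

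Let $\tilde a$ be the drift modulo $\h_K$ given by Lemma~\ref{lem:drift}. Sum \eqref{eq:one-sided} over a partition $\Pc$ of $[s,t]$ and let the mesh tend to zero. The sums $\sum_\Pc(|\mu|+\omega)$ stay bounded and $\sum_\Pc\mu\to\tilde a(s,t)$, so $\lambda_\nu(\tilde a(s,t))\geq c_\nu(t-s)$. The path $a$ is also a drift modulo $\h_K$. Therefore $a(s,t)-\tilde a(s,t)$ lies in $E_K$, where $\lambda_\nu$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
In both directions, we localize at a point $y_0\in K$ as in Remark~\ref{rem:localization}, and we keep the symbol $K$ for the corresponding closed subset of $\R^m$. If $t-s$ is small enough and $y\in B(0,1)$, then all the trajectories from $y$ that are used below stay in $B(0,2)$. They are then trajectories of the original equations on $M$.

\emph{Step 1: (1) implies (2).} Take $\h=\h_K$. Let $\nu=\mathrm d\varphi(y_0)$ be an exterior normal at $y_0$, where $\varphi|_K$ has a local maximum at $y_0$. For small $t-s$, invariance gives $\Phi_{s,t}(y_0)\in K$. By Lemma~\ref{lem:edge}, the map $\Theta_{s,t}^{-1}$ is composed of flows of tangent fields. Hence
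\[
z:=\Theta_{s,t}^{-1}(\Phi_{s,t}(y_0))\in K.
\]
By \eqref{eq:factorization}, $z-y_0=f_\mu(y_0)+O(\rho)$, and $\rho=o(|\mu|+\omega)$. Therefore
\[
0\geq\varphi(z)-\varphi(y_0)=-\lambda_\nu(\mu)+o(|\mu|+\omega).
\]
This is \eqref{eq:one-sided} with $c_\nu=0$, and Lemma~\ref{lem:key} gives (2).

\emph{Step 2: a one-step estimate under (2).} Take $\h=\rr$, and let $a$ and $\varpi$ be as in Lemma~\ref{lem:drift}. Let $y\in K\cap B(0,1)$ and let $t-s$ be small. Let $y'$ be the point reached from $y$ in unit time along the inward field $f_{a(s,t)}$. Then $y'\in K$ and
\[
y'=y+f_{a(s,t)}(y)+O(|a(s,t)|^2)=y+f_{\mu(s,t)}(y)+O(\varpi(s,t)^\theta).
\]
The map $\Theta_{s,t}$ is composed of flows of tangent fields, so $\Theta_{s,t}(y')\in K$. By \eqref{eq:factorization} and the bound $\rho\lesssim\varpi^\theta$, there is a constant $C$ such that
\begin{equation}\label{eq:one-step}
\operatorname{dist}(\Phi_{s,t}(y),K)\leq|\Phi_{s,t}(y)-\Theta_{s,t}(y')|\leq C\varpi(s,t)^\theta.
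\end{equation}

\emph{Step 3: (2) implies (1).} Suppose that an integral curve $Y$ starts in $K$ and leaves it. Let $s$ be the infimum of the times at which $Y\notin K$. Then $y_0:=Y(s)\in K$, and we localize at this point. For $t>s$ close to $s$, we have $Y(u)=\Phi_{s,u}(y_0)\in B(0,1/2)$ for all $u\in[s,t]$.

Given a fine partition $\Pc=\{t_i\}$ of $[s,t]$, define $y_{i+1}$ recursively as a point of $K$ nearest to $\Phi_{t_i,t_{i+1}}(y_i)$. Let $L$ be a common Lipschitz constant of the maps $\Phi_{u,u'}$. As long as $y_0,\ldots,y_{k-1}\in B(0,1)$, estimate \eqref{eq:one-step} gives
\[
|y_k-Y(t_k)|\leq\sum_{i<k}\left|\Phi_{t_{i+1},t_k}(y_{i+1})-\Phi_{t_{i+1},t_k}(\Phi_{t_i,t_{i+1}}(y_i))\right|\leq LC\sum_\Pc\varpi^\theta.
\]
For a small mesh, the right-hand side is less than $1/2$. By induction, all $y_k$ then lie in $B(0,1)$ and the estimate holds for all $k$. Letting the mesh tend to zero, we obtain $Y(t)\in K$ because $K$ is closed. This holds for all $t>s$ close to $s$, contrary to the choice of $s$.
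\end{proof}

\begin{remark}\label{rem:initial-time}
In \cite{CouMar17, Tap24}, solutions start at the initial time $S$ only. In the situation of Proposition~\ref{prop:flow}, this makes no difference in the following two cases.

First, let $K$ be a properly embedded submanifold with $\Phi_{S,t}(K)\subseteq K$ for all $t$. By continuity in $t$, each component of $K$ is mapped into itself. Its image is closed, and it is open in the component by invariance of domain. Thus $\Phi_{S,t}(K)=K$, and $\Phi_{s,t}=\Phi_{S,t}\circ\Phi_{S,s}^{-1}$ preserves $K$.

Second, let $X$ be a random rough path with stationary increments and let $K$ be any closed set. Almost sure invariance from time $S$ implies almost sure invariance from a countable dense set of initial times, and then from all initial times by continuity of the flow.
\end{remark}

\subsection{Viability}
\label{sec:viability}

Let $M=\R^m$ and let $f$ be compactly supported. Let $F$ be a bounded upper semicontinuous map from $\R^m$ to the non-empty compact convex subsets of $\R^m$. We consider the inclusion
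\begin{equation}\label{eq:inclusion}
\dd Y\in f(Y)\dd X+F(Y)\dd t.
\end{equation}
As is done for single-valued drifts in \cite{RieSch17}, we define solutions through the flow. Write $\Phi_t:=\Phi_{S,t}$ and $J_t:=D\Phi_t$. A \emph{solution} is a curve $Y(t)=\Phi_t(z(t))$ such that $z$ is Lipschitz and $J_t(z(t))\dot z(t)\in F(Y(t))$ for almost every $t$. The set $K$ is \emph{viable} if, for all $s\in[S,T]$ and $y\in K$, there is a $K$-valued solution on $[s,T]$ with $Y(s)=y$.

\begin{theorem}\label{thm:viability}
A closed set $K\subseteq\R^m$ is viable for \eqref{eq:inclusion} if and only if $f_\ell$ is tangent to $K$ for every $\ell\in\rr_{\leq N}$ and
\begin{equation}\label{eq:viability}
\nu(f_{a(s,t)}(y))+(t-s)\min_{v\in F(y)}\nu(v)\leq0
\end{equation}
for every $(s,t)\in\Delta$, every $y\in K$, and every exterior normal $\nu$ at $y$.
\end{theorem}

\begin{proof}
Neither statement depends on the control, so we may assume that $t-s\leq\omega(s,t)$.

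\emph{Step 1: necessity.} Take $\h=\h_K$, fix an exterior normal $\nu$ at $y$, and put $c_\nu:=\min_{F(y)}\nu$. For each $s$, choose a $K$-valued solution with $Y(s)=y$, and write $v(r):=J_r(z(r))\dot z(r)$. The derivatives $\dot z$ are bounded independently of $s$, and $J$ is uniformly continuous. Hence
\[
Y(t)=\Phi_t(z(s))+\int_s^tJ_t(z(r))\dot z(r)\dd r=\Phi_{s,t}(y)+\int_s^tv(r)\dd r+o(t-s).
\]
The map $\Theta_{s,t}^{-1}$ preserves $K$ and tends to the identity in the $C^1$ norm. By \eqref{eq:factorization}, $K$ contains the point
\[
\Theta_{s,t}^{-1}(Y(t))=y+f_\mu(y)+\int_s^tv(r)\dd r+o(|\mu|+\omega).
\]
By upper semicontinuity of $F$, we have $\nu(v(r))\geq c_\nu-o(1)$ for almost every $r\in[s,t]$. Expanding the function that defines $\nu$, as in the proof of Theorem~\ref{thm:invariance}, we obtain \eqref{eq:one-sided}. Lemma~\ref{lem:key} gives both conditions.

\emph{Step 2: sufficiency.} Take $\h=\rr$, with $a$ and $\varpi$ as in Lemma~\ref{lem:drift}. By \eqref{eq:factorization},
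\[
\Phi_{s,t}(y)=\Theta_{s,t}(y)+f_{a(s,t)}(y)+o(\varpi(s,t))
\]
uniformly in $y$, and $\Theta_{s,t}$ preserves $K$. Put $K_t:=\Phi_t^{-1}(K)$. If $z\in K_s$ and $y=\Phi_s(z)$, then $K_t$ contains the point
\begin{equation}\label{eq:tube}
\Phi_t^{-1}(\Theta_{s,t}(y))=z-J_s(z)^{-1}f_{a(s,t)}(y)+o(\varpi(s,t)).
\end{equation}

Let $t_0$ be the initial time, let $z_0\in K_{t_0}$, and let $\Pc=\{t_i\}$ be a partition of $[t_0,T]$. Given $z_i$, choose a nearest point $z_i'\in K_{t_i}$ in the Euclidean norm, and set
\[
d_i:=|z_i-z_i'|,\qquad y_i:=\Phi_{t_i}(z_i'),\qquad B_i:=J_{t_i}(z_i')^{-1},\qquad\varpi_i:=\varpi(t_i,t_{i+1}).
\]
The function $-\frac12|\Phi_{t_i}^{-1}(\cdot)-z_i|^2$ attains its maximum over $K$ at $y_i$. So $\nu_i:=\langle z_i-z_i',B_i\,\cdot\,\rangle$ is an exterior normal at $y_i$. Choose $v_i\in F(y_i)$ that minimizes $\nu_i$, and define
\[
z_{i+1}:=z_i+(t_{i+1}-t_i)B_iv_i,\qquad\zeta_i:=B_i\big(f_{a(t_i,t_{i+1})}(y_i)+(t_{i+1}-t_i)v_i\big).
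\]
Then $|\zeta_i|\leq C\varpi_i$, and $\langle z_i-z_i',\zeta_i\rangle\leq0$ by \eqref{eq:viability}. Applying \eqref{eq:tube} to $z_i'$ gives
\[
d_{i+1}\leq|z_i-z_i'+\zeta_i|+o(\varpi_i)\leq(d_i^2+C^2\varpi_i^2)^{1/2}+o(\varpi_i).
\]
Since $d_0=0$, induction yields
\[
d_k\leq C\Big(\sum_{i<k}\varpi_i^2\Big)^{1/2}+\sum_{i<k}o(\varpi_i).
\]
Thus $\max_kd_k$ tends to zero with the mesh.

The polygonal curves through the points $(t_i,z_i)$ are uniformly Lipschitz. Along a sequence of partitions with vanishing mesh, they converge uniformly to a Lipschitz curve $z$, and $\Phi_t(z(t))\in K$ for all $t$. The map $H(t,z):=J_t(z)^{-1}F(\Phi_t(z))$ is upper semicontinuous with compact convex values. The velocity of the polygon on $(t_i,t_{i+1})$ lies in $H(t_i,z_i')$, and $(t_i,z_i')$ is uniformly close to $(t,z(t))$ on this interval. By the convergence theorem for differential inclusions \cite[Section 1.4]{AubCel84}, $\dot z(t)\in H(t,z(t))$ for almost every $t$. Hence $\Phi_t(z(t))$ is a $K$-valued solution.
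\end{proof}

\section{Consequences and examples}
\label{sec:consequences}

\subsection{The cone of a rough path}

We now identify exactly which information about the driver is seen by invariant sets.

\begin{definition}
A closed convex cone $C\subseteq\g_{\leq N}$ is \emph{saturated} if the Lie algebra $\h$ generated by $C\cap(-C)$ satisfies $\h_{\leq N}\subseteq C$. The \emph{cone of $X$}, denoted by $C(X)$, is the smallest saturated cone that contains $\rr(X)_{\leq N}$ and all increments $a(s,t)$, $(s,t)\in\Delta$, of a drift of $X$.
\end{definition}

The smallest such cone exists because intersections of saturated cones are saturated. It does not depend on the choice of the drift.

\begin{theorem}\label{thm:cone}
A closed set $K\subseteq M$ is invariant for $(f,X)$ if and only if $f_\ell$ is inward for every $\ell\in C(X)$. Moreover, for two rough paths $X$ and $\widetilde X$ over the same alphabet, the following statements are equivalent:
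\begin{enumerate}[label=(\arabic*)]
\item $C(\widetilde X)\subseteq C(X)$.
\item For all $M$ and $f$, every closed set that is invariant for $(f,X)$ is invariant for $(f,\widetilde X)$.
\item The same holds whenever $M$ is an open convex subset of a vector space, the $f_i$ are linear, and the closed set is the intersection of $M$ with a half-space.
\end{enumerate}
\end{theorem}

\begin{proof}
The cone $W_K$ is saturated by Lemma~\ref{lem:edge}. Statement (2) of Theorem~\ref{thm:invariance} is therefore equivalent to $C(X)\subseteq W_K$. This proves the first assertion and shows that (1) implies (2). Clearly, (2) implies (3).

Let $C:=C(X)$ and suppose that $\ell_0\in C(\widetilde X)\setminus C$. We construct a counterexample to (3). Let $\h$ be generated by $C\cap(-C)$, let $q:\A\to\A/\A\h$ be the quotient map, and put $Q:=q(\A_{\leq N})$. By saturation, the kernel of $q$ on $\g_{\leq N}$ is $\h_{\leq N}=C\cap(-C)$. Hence $q(C)$ is a closed convex cone that contains no line and does not contain $q(\ell_0)$. The convex set
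\[
M:=\{\eta\in Q^*:\eta>0\text{ on }q(C)\setminus\{0\}\}
\]
is thus open and non-empty. Separate $q(\ell_0)$ from $q(C)$ by a linear functional and add a small positive multiple of an element of $M$. This gives $\eta_0\in M$ with $\eta_0(q(\ell_0))<0$.

The space $\A/\A\h$ is a left $\A$-module. Let $L_i:Q\to Q$ be multiplication by $e_i$ followed by a fixed linear projection onto $Q$. For a word $u=e_{i_1}\cdots e_{i_k}\in\A_{\leq N}$, induction on $k$ gives $L_{i_1}\cdots L_{i_k}q(1)=q(u)$. Define linear vector fields on $M$ by $f_i(\eta):=\eta\circ L_i$, and let $\varphi(\eta):=\eta(q(1))$. Then
\[
(f_\ell\varphi)(\eta)=\eta(q(\ell)),\qquad\ell\in\g_{\leq N}.
\]
Let $K:=\{\eta\in M:\varphi(\eta)\geq\varphi(\eta_0)\}$. For $\ell\in C$, we have $f_\ell\varphi\geq0$ on $M$, so $f_\ell$ is inward. On the other hand, $(f_{\ell_0}\varphi)(\eta_0)<0$. By the first assertion, $K$ is invariant for $(f,X)$ and not for $(f,\widetilde X)$.
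\end{proof}

\begin{corollary}\label{cor:consequences}
Let $X$ be any rough path.
\begin{enumerate}[label=(\arabic*)]
\item A properly embedded submanifold of $M$ is invariant for $(f,X)$ if and only if $f_\ell$ is tangent to it for every $\ell\in C(X)$.
\item A lower semicontinuous function on $M$ is non-increasing along all integral curves if and only if it is non-increasing along the trajectories of $f_\ell$ for every $\ell\in C(X)$.
\item For $M=\R^m$, integral curves preserve the coordinatewise order of their initial points if and only if $\partial_jf_\ell^i\geq0$ for all $i\neq j$ and all $\ell\in C(X)$.
\item Let $f$ be compactly supported in $\R^m$ and let $y\in\R^m$. The set of all points
\[
\Phi_{s_k,t_k}\circ\cdots\circ\Phi_{s_1,t_1}(y),\qquad k\geq1,\quad(s_i,t_i)\in\Delta,
\]
has the same closure as the set of points reachable from $y$ by the system $\dot z=f_{\ell(t)}(z)$ with piecewise constant controls $\ell(t)\in C(X)$.
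\end{enumerate}
\end{corollary}

\begin{proof}
(1) The exterior normals of a submanifold are its conormal vectors, so inward fields are tangent in the usual sense.

(2) Apply Theorem~\ref{thm:cone} to the sublevel sets.

(3) By local existence and uniqueness, the integral curves of the fields $f_i\times f_i$ on $\R^m\times\R^m$ are, for short times, the pairs of integral curves of $f$. The order is thus preserved exactly when $\{(y,y'):y\leq y'\}$ is invariant. A field $v\times v$ is inward for this set if and only if $v^i(y)\leq v^i(y')$ whenever $y\leq y'$ and $y^i=(y')^i$. This means that $\partial_jv^i\geq0$ for $j\neq i$.

(4) By Theorem~\ref{thm:cone}, each of the two closures is the smallest closed invariant set that contains $y$.
\end{proof}

\subsection{Explicit criteria}

When the first level of the driver is non-degenerate, the rough algebra need not be computed.

\begin{corollary}\label{cor:explicit}
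Let $e_1,\ldots,e_n$ have weight one and let all remaining letters have weight $N$. Suppose that $X(s,t)=\mathbf x(s,t)+z(s,t)$, where $\mathbf x$ is a rough path over $e_1,\ldots,e_n$ with first level $x$, and $z$ is a path in the span of the remaining letters. Assume either that $n=0$, or that $p\geq2$ and no non-zero linear functional of $x$ has finite $p/2$-variation. Then a closed set $K$ is invariant for $(f,X)$ if and only if $f_1,\ldots,f_n$ are tangent to $K$ and $f_{z(s,t)}$ is inward for every $(s,t)\in\Delta$.
\end{corollary}

\begin{proof}
We first show that $e_1,\ldots,e_n\in\rr$ when $n>0$. Let $\lambda$ be a linear functional on $\A$ that vanishes on $\rr_{\leq1}$ and on every $\A_k$ with $k\neq1$. Apply it to \eqref{eq:G-plus-a} with $\h=\rr$. The terms of $G$ with $\|\alpha\|\leq1$ are annihilated, and the others are $O(\omega^{2/p})$. Hence $|\lambda(x(s,t))|\lesssim\varpi(s,t)^{2/p}$, and $\lambda=0$ by the assumption. So $\rr_{\leq1}=\A_1$.

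It follows that $X-1-z$ takes values in $\A\rr$, whence $a(s,t)-z(s,t)\in\rr_{\leq N}$. Necessity is now a consequence of Theorem~\ref{thm:invariance}. Conversely, assume the stated conditions. Then $e_1,\ldots,e_n\in E_K$, and each of the paths $\lambda_\nu(z)$ is non-decreasing. Finitely many of the $\lambda_\nu$ have the common kernel $E_K$, so the image of $z$ in $\g_{\leq N}/E_K$ has bounded variation. Thus $X$ has bounded variation modulo $\h_K$, and $\rr_{\leq N}\subseteq E_K$. Statement (2) of Theorem~\ref{thm:invariance} follows.
\end{proof}

\begin{example}\label{ex:explicit}
We record three cases of Corollary~\ref{cor:explicit}.
\begin{enumerate}[label=(\alph*)]
\item Let $p<2$ and $n=0$. A closed set is invariant for the Young equation $\dd Y=\sum_if_i(Y)\dd z^i$ if and only if $\sum_iz^i(s,t)f_i$ is inward for all $s\leq t$. No assumption on $z$ is needed.
\item Let $z(t)=te_0$ for a letter $e_0$ of weight $N$. The criterion is then \eqref{eq:classical}, for every closed set, every $p\geq2$, and every weakly geometric lift of $x$.
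\item Consider the equations of \cite{BelCou26}, written as in \eqref{eq:level-two}, with $x$ as in the corollary. A closed set is invariant if and only if the $f_i$ are tangent to it and
\[
-\sum_{i,j}[x]^{ij}(s,t)\,h_{ij}\quad\text{is inward for all }s\leq t.
\]
The bracket is arbitrary and may have infinite variation. For a submanifold of $\R^m$, a bracket that is linear in time, and $h_{ij}=(Df_j)f_i$, these are the conditions of \cite{Tap24} for an equation without drift.
\end{enumerate}
\end{example}

The last example shows that the exponent $p/2$ in Corollary~\ref{cor:explicit} cannot be lowered and that the rough algebra need not be graded.

\begin{example}\label{ex:mixed}
Let $p\in(2,3)$, let $e_1,e_2,e_3$ have weight one, and put $\ell:=e_3+[e_1,e_2]$. For a continuous real path $z$ of finite $p/2$-variation,
\[
X(s,t):=1+z(s,t)\,\ell+\tfrac12z(s,t)^2e_3^2
\]
is a weakly geometric rough path with first level $(0,0,z)$. The last term is $O(\omega^{4/p})$ for a suitable control, and $4/p>1$. If $z$ is strictly increasing, then $\rr(X)=\{0\}$ and $a=z\ell$, so a closed set is invariant exactly when $f_3+[f_1,f_2]$ is inward. If $z$ has infinite variation, then $\rr(X)=\R\ell$ and $a=0$, so the condition is that $f_3+[f_1,f_2]$ be tangent.

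More generally, let $x=(x^1,x^2,x^3)$ be any continuous path of finite $p/2$-variation, and add $x^3(s,t)[e_1,e_2]$ to its Young lift. The resulting rough path equals
\[
1+x^1(s,t)e_1+x^2(s,t)e_2+x^3(s,t)\ell+O(\omega(s,t)^{4/p}).
\]
The same construction works with $\ell':=e_3+[e_1,e_3]$ in place of $\ell$. For $\ell'$, take $M=\R$, $K=\{0\}$, $f_1=y\partial_y$, $f_2=0$, and $f_3=\partial_y$. Then $f_{\ell'}=0$, and the driver has bounded variation and zero drift modulo $\h_K$. So $K$ is invariant although $f_3$ is not tangent to it. For any $p'<p/2$, one can choose $x$ so that no non-zero linear functional of it has finite $p'$-variation; a typical path of a fractional Brownian motion with Hurst index in $(2/p,\min\{1,1/p'\})$ will do.
\end{example}

\section{Concluding remark}

For a finite-dimensional driver, Theorems~\ref{thm:invariance} and~\ref{thm:cone} reduce the invariance problem for RDEs to Nagumo's theorem for ordinary differential equations. Two restrictions are used in the proofs. The finite dimension of $\g_{\leq N}$ provides the smallest subalgebra $\rr(X)$ and the finitely many normals in Lemma~\ref{lem:key}, so the infinite-dimensional drivers of \cite{Tap24} are not covered. The assumption $\gamma>p$ provides a Lipschitz flow. For $p-1<\gamma<p$, solutions need not be unique, and we do not know whether condition \eqref{eq:criterion} then characterizes the existence of a solution that stays in $K$.

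\end{document}
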